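\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\GS{\mathcal{GSV}}
\def\MBV{\mathcal{MBV}}
\def\F{\mathcal{F}}
\def\K{\mathcal{K}}
\def\one{\mathbf{1}}
\def\tu{\tilde u}
\def\tv{\tilde v}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[The Matroid-Based Valuation Conjecture up to Five Items]{\bf The Matroid-Based Valuation Conjecture Holds Exactly up to Five Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
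We determine all pairs $(m,n)$ such that every gross substitutes valuation on $n$ items can be built from weighted matroid ranks by merging and endowment within a set of $m$ items. Tran showed that $m=n$ works if and only if $n\le 3$, and Husi\'c, Loho, Smith and V\'egh showed that no $m$ works for $n\ge 32$. We prove that the least $m$ is $5$ for $n=4$ and $7$ for $n=5$, and that no $m$ works for $n\ge 6$. The six-item counterexample comes from the Fano plane. It is detected by a quantity that scales with the valuation but cannot be changed by moving any single weight. We also show that endowed assignment valuations exhaust the gross substitutes valuations on $n$ items if and only if $n\le 4$.
\end{abstract}

\maketitle

\section{Introduction}

The gross substitutes condition of Kelso and Crawford \cite{KC} is the standard hypothesis under which a market with indivisible items has a competitive equilibrium. The valuations that satisfy it are the $M^\natural$-concave valuations of discrete convex analysis \cite{FY,Mur}, and they are close relatives of valuated matroids \cite{DW}. There are many ways to recognize these valuations. It has proved much harder to say how to build all of them \cite{HM,Haj,OPL,BPL}.

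Two proposals use the same pair of operations: merging two agents into one, and endowing an agent with some items. Hatfield and Milgrom \cite{HM} asked whether unit demands generate all gross substitutes valuations in this way. The valuations that they do generate are the endowed assignment valuations. Ostrovsky and Paes Leme \cite{OPL} gave a negative answer on six items, and suggested replacing unit demands by weighted matroid ranks. The valuations so obtained are called \emph{matroid-based}.

Tran \cite{Tran} made the second proposal quantitative by counting items. Let $\GS_n$ consist of the gross substitutes valuations with ground set contained in $[n]$. Let $\MBV_m$ be the closure, under merging and endowment, of the weighted ranks of matroids with ground set contained in $[m]$. Put $\MBV_{m,n}=\MBV_m\cap\GS_n$.\footnote{In this closure, an item that has left the ground set through an endowment may return in a later merge. Forbidding this could change the finite values of $m(n)$ in Theorem \ref{thm:main}. It would not change which values are finite, because our constructions have bounded length.}

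\begin{conjecture}[\cite{OPL}, in the formulation of \cite{Tran}]\label{conj:mbv}
For every $n$ there is an $m$ with $\MBV_{m,n}=\GS_n$.
\end{conjecture}

Write $m(n)$ for the least such $m$, and put $m(n)=\infty$ if there is none. The main theorem of \cite{Tran} says that $m(n)=n$ for $n\le3$ and $m(n)>n$ for $n\ge 4$. Husi\'c, Loho, Smith and V\'egh \cite{HLSV} then refuted Conjecture~\ref{conj:mbv} by showing that $m(n)=\infty$ for $n\ge 32$. To our knowledge, $m(n)$ was not known for any $n$ from $4$ to $31$. We determine it for all $n$.

\begin{theorem}\label{thm:main}
We have $\MBV_{m,n}=\GS_n$ if and only if $m\ge m(n)$, where
$$
\begin{array}{c|cccccc}
n&1&2&3&4&5&\ge 6\\ \hline
m(n)&1&2&3&5&7&\infty
\end{array}
$$
In particular, every gross substitutes valuation on $n$ items is matroid-based if and only if $n\le 5$.
\end{theorem}

For the upper bounds, we show that the values on the smallest and largest bundles can always be rebuilt from the remaining values. On five items this leaves a valuated matroid of rank three on six elements. We realize it by a matrix, using a theorem of Speyer and Sturmfels \cite{SS}, and simplify the matrix by column operations. For the bound $m(5)\ge7$, we follow a demand set of type $M(K_4)$ backwards through a construction. The case $n\ge6$ is settled by the following example.

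\begin{theorem}\label{thm:fano}
Define $v_6:2^{[6]}\to\R$ by $v_6(\emptyset)=0$ and
$$
v_6(S)=\begin{cases}
4&\text{if } |S|=1,\\
6&\text{if } S\in\{34,56\},\\
7&\text{if } S=12,\\
8&\text{if $S$ is any other pair, or } S\in\{135,146,236,245\},\\
10&\text{for all other nonempty } S.
\end{cases}
$$
Then $v_6$ is a gross substitutes valuation. Neither $v_6$ nor any valuation sufficiently close to it is matroid-based.
\end{theorem}

The shape of this example is borrowed from \cite{HLSV}: one penalizes the non-bases of a sparse paving matroid, and makes one penalty smaller than all the others. There the matroid has rank four and at least $32$ elements, and the proof analyzes representations by bipartite graphs through linear programming. We use the Fano plane, so that our example corresponds to a point in the Fano cone of \cite{HJJS}, and our argument is different. We show that the smallest penalty does not respond to a small change in any one weight of a construction. Yet it must grow when all weights are scaled up together. The same argument gives a valuated matroid on $7$ elements that is not R-minor (Corollary \ref{cor:rminor}), where the main theorem of \cite{HLSV} needs $32$.

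Our methods also locate the threshold in the question of Hatfield and Milgrom.

\begin{theorem}\label{thm:eav}
Every gross substitutes valuation on $n$ items is an endowed assignment valuation if and only if $n\le4$.
\end{theorem}

\subsection*{Organization}
Section \ref{sec:background} collects the tools that we need. Section \ref{sec:fano} proves Theorem \ref{thm:fano}, Section \ref{sec:main} completes the proof of Theorem \ref{thm:main}, and Section \ref{sec:eav} proves Theorem \ref{thm:eav}. Section \ref{sec:summary} lists open questions. Two lemmas on demand sets are proved in the appendix.

\vskip12pt
\noindent\textbf{Notations.}
We write $[n]=\{1,\dots,n\}$, abbreviate $\{i,j,k\}$ to $ijk$, and write $S+i$ and $S-i$ for $S\cup\{i\}$ and $S\setminus\{i\}$. Sets are identified with their indicator vectors, and $e_i$ is a unit vector. For a vector $p$ we put $p(S)=\sum_{i\in S}p_i$, and we call such set functions \emph{linear}. The symbol $\one[\cdot]$ is $1$ if the statement in brackets holds and $0$ otherwise. The domain of a function with values in $\R\cup\{-\infty\}$ is the set where it is finite. Matroid terminology follows \cite{Oxl}.

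\section{Gross substitutes and valuated matroids}\label{sec:background}

A \emph{valuation} with ground set $E$ is a nondecreasing function $v:2^E\to\R$ with $v(\emptyset)=0$. Given a matroid on $E$ and weights $w\in\R^E_{\ge0}$, the \emph{weighted rank} of $S$ is the largest value of $w(I)$ over independent sets $I\subseteq S$. For the uniform matroid of rank one this is a \emph{unit demand}. The \emph{merge} of valuations $u,u'$ with ground sets $E,E'$, and the \emph{endowment} of $u$ by $W\subseteq E$, are
\begin{align*}
(u*u')(S)&=\max\{u(T)+u'(S\setminus T): T\subseteq S\cap E,\ S\setminus T\subseteq E'\},\\
\partial^Wu(S)&=u(S\cup W)-u(W).
\end{align*}
Their ground sets are $E\cup E'$ and $E\setminus W$. An \emph{expression} is a finite formula in these two operations whose leaves are weighted ranks. A valuation is thus matroid-based if it is the value of some expression. The class $\MBV_m$ is invariant under permutations of $[m]$, so we rename items freely.

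\subsection{Discrete concavity}
It is convenient to give each $x\in\Z^E$ an extra coordinate $x_0=d-x(E)$, where $0\notin E$ and $d$ is a fixed integer. A function $h:\Z^E\to\R\cup\{-\infty\}$ with finite nonempty domain is \emph{$M^\natural$-concave} if, for all $x,y$ in the domain and $i\in E+0$ with $x_i>y_i$, there is $j\in E+0$ with $x_j<y_j$ and
$$h(x)+h(y)\le h(x-e_i+e_j)+h(y+e_i-e_j).$$
A set is \emph{$M^\natural$-convex} if the zero function on it is $M^\natural$-concave. A valuation is gross substitutes if and only if it is $M^\natural$-concave \cite{FY}. Matroid-based valuations are gross substitutes \cite{OPL}. We use the following standard facts from \cite[Chapters 4 and 6]{Mur}.

\begin{enumerate}
\item[(F1)] $M^\natural$-concavity is preserved by adding an affine function, by fixing a coordinate (if the domain stays nonempty), by maximizing over some coordinates, and by the convolution $x\mapsto\max_y\,(h(y)+h'(x-y))$. In one variable it is ordinary concavity on an interval of integers.
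\item[(F2)] The maximizers of an $M^\natural$-concave function form an $M^\natural$-convex set. For an $M^\natural$-convex set $P$, the function $A\mapsto\max_{x\in P}x(A)$ is submodular on the subsets of $E+0$.
\item[(F3)] On $[0,1]^E$, the concave closure of an $M^\natural$-concave function agrees with the concave closure of its restriction to $\{0,1\}^E$.
\end{enumerate}

Call a triple of elements of $\R\cup\{-\infty\}$ \emph{balanced} if its maximum occurs at least twice. By \cite{RGP,FY}, a function $g:2^E\to\R$ is $M^\natural$-concave if and only if it is submodular and
\begin{equation}\label{eqn:triple}
\big(g(Si)+g(Sjk),\ g(Sj)+g(Sik),\ g(Sk)+g(Sij)\big)\text{ is balanced}
\end{equation}
for all $S$ and all distinct $i,j,k\notin S$. Here $Sij$ means $S+i+j$.

A \emph{valuated matroid} of rank $d$ is a function $f$ whose domain is the set of bases of a matroid of rank $d$, such that
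\begin{equation}\label{eqn:plucker}
\big(f(Sij)+f(Skl),\ f(Sik)+f(Sjl),\ f(Sil)+f(Sjk)\big)\text{ is balanced}
\end{equation}
whenever $|S|=d-2$ and $i,j,k,l\notin S$ are distinct. We refer to \eqref{eqn:plucker} as the relation $(S;i,j,k,l)$, and we call $f$ \emph{finite} if its domain contains every $d$-set. For a gross substitutes valuation $v$ on $E$, put
$$v^{(d)}(X)=v(X-0)\qquad\text{for } X\subseteq E+0,\ |X|=d.$$
This records the values of $v$ on bundles of sizes $d-1$ and $d$. By the exchange inequality, $v^{(d)}$ is a finite valuated matroid; see also \cite[\S2.3]{ARVY}.

\subsection{Two rigid matroids}
The Fano matroid $F_7$ has points $0,1,\dots,6$ and lines
$$012,\quad 034,\quad 135,\quad 245,\quad 056,\quad 146,\quad 236.$$
Its bases are the other triples. Deleting the point $6$ leaves $M(K_4)$, whose three-point lines are the first four in this list.

\begin{lemma}\label{lem:rigid}
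Let $f$ be a valuated matroid whose domain is the set of bases of $F_7$ or of $M(K_4)$. Then $f$ agrees on its domain with a unique linear function. If $f$ takes only the values $0$ and $1$ there, then $f(B)$ is constant, or equals $\one[o\in B]$ or $\one[o\notin B]$ for some point $o$.
\end{lemma}
\begin{proof}
Dress and Wenzel proved that every valuated matroid on the bases of a binary matroid is affine \cite[Theorem 5.11]{DW}. All bases have size three, so $f(B)=q(B)$ for some vector $q$. In both matroids, for any points $i\ne j$ there is a pair $Z$ such that $Z+i$ and $Z+j$ are bases. Hence $f$ determines all differences $q_i-q_j$, and therefore $q$.

If $f$ has values in $\{0,1\}$, these differences are integers. Let $ij$ be a pair with the two largest entries of $q$, and $kl$ a disjoint pair with the two smallest. Any two three-point lines meet, so at most one of the remaining points is collinear with $ij$ or with $kl$. Thus some point completes both pairs to bases, and $q(ij)-q(kl)\le1$. It follows that $q$ is constant away from one point $o$, where it differs by at most $1$.
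\end{proof}

\begin{lemma}\label{lem:sparse}
Let $n\in\{5,6\}$, and call $S\subseteq[n]$ special if $S=L-0$ for a line $L$ of $F_7$. Let $\phi$ be concave on $\{0,\dots,n\}$. Let $\epsilon:2^{[n]}\to\R_{\ge0}$ vanish off the special sets, and suppose that $\epsilon(S)\le2\phi(k)-\phi(k-1)-\phi(k+1)$ for special $S$ of size $k$. Then $\phi(|S|)-\epsilon(S)$ is $M^\natural$-concave.
\end{lemma}
\begin{proof}
Two lines share only one point. So two special sets never differ by exchanging, adding or removing a single item. In particular, at most one of $S+i$ and $S+j$ is special, and the bound on $\epsilon$ gives submodularity. Likewise at most one entry of \eqref{eqn:triple} involves a special set. The other two entries are equal and at least as large.
\end{proof}

\section{Proof of Theorem \ref{thm:fano}}\label{sec:fano}

\subsection{The smallest defect}
Put $L_*=012$.

\begin{definition}
Let $\F$ be the set of finite valuated matroids $f$ of rank three on $\{0,\dots,6\}$ with the following two properties. First, $f$ agrees with a linear function $p$ on the bases of $F_7$. Second, the \emph{defects} $\delta_L=p(L)-f(L)$ of the lines satisfy
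$$0<\delta_{L_*}<\delta_L\qquad\text{for all } L\neq L_*.$$
For $f\in\F$ write $\delta(f)=\delta_{L_*}$.
\end{definition}

Adding an affine function to $f$ does not change the defects.

\begin{lemma}\label{lem:open}
The set $\F$ is open in the space of finite valuated matroids of rank three on $\{0,\dots,6\}$, and $\delta$ is continuous on $\F$.
\end{lemma}
\begin{proof}
Let $f\in\F$. In each relation \eqref{eqn:plucker}, the entries that involve only bases of $F_7$ are equal, and they exceed the other entries by at least $\delta(f)$. For a valuated matroid $f'$ close to $f$, these entries are still strictly larger than the others. So $f'$ still satisfies \eqref{eqn:plucker} after its values on the lines are replaced by $-\infty$. By Lemma \ref{lem:rigid}, $f'$ agrees on the bases with a unique linear function, which depends linearly on $f'$. The defects therefore vary continuously.
\end{proof}

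The next statement is the heart of the proof.

\begin{proposition}\label{prop:pencil}
Let $N$ be a finite valuated matroid of rank four on $\{0,\dots,6,a,b\}$. For triples $X\subseteq\{0,\dots,6\}$ put
$$f_t(X)=\max\{N(X+a),\,N(X+b)+t\}.$$
If $f_t\in\F$ for all $t$ in an interval, then $\delta(f_t)$ is constant on that interval.
\end{proposition}
\begin{proof}
By continuity, it suffices to show that $\delta(f_t)$ has derivative zero at every interior point $t$ where none of the maxima is a tie. After adding a linear function to $N$, we may assume that this point is $t=0$ and that $f=f_0$ vanishes on the bases of $F_7$. Then $f(L)=-\delta_L$ for each line $L$. Let $\sigma(X)\in\{0,1\}$ be the derivative of $f_t(X)$ at $t=0$. For pairs $Z$ and $4$-sets $Y$ of points of $F_7$, write
$$\kappa(Z)=N(Z+a+b),\qquad \lambda(Y)=N(Y).$$

\emph{Step 1: three consequences of \eqref{eqn:plucker}.}
The entrywise maximum of two balanced triples is balanced. Apply this to the relations $(xa;b,i,j,k)$ and $(xb;a,i,j,k)$. The resulting entries are $\kappa(xi)+f(xjk)$ and its two analogues. Hence, if $i,j,k$ lie on three different lines through $x$, then
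\begin{equation}\label{eqn:kappa}
\big(\kappa(xi),\kappa(xj),\kappa(xk)\big)\text{ is balanced.}
\end{equation}
Do the same with $(Z;a,i,j,k)$ and $(Z;b,i,j,k)$. If $i,j,k$ are distinct points off the line through the pair $Z$, we get that
\begin{equation}\label{eqn:lambda}
\big(\lambda(Zij),\lambda(Zik),\lambda(Zjk)\big)\text{ is balanced.}
\end{equation}
Finally, let $L=Z+x$ be a line and let $i\notin L$. The relation $(Z;a,b,x,i)$ has the entries
$$\kappa(Z)+\lambda(L+i),\quad N(La)+N(Zib),\quad N(Lb)+N(Zia).$$
The last two are at most $f(L)+f(Z+i)=-\delta_L$. If $\sigma(L)\ne\sigma(Z+i)$, then exactly one of them equals $-\delta_L$. Therefore
\begin{equation}\label{eqn:product}
\kappa(Z)+\lambda(L+i)\le-\delta_L,\quad\text{with equality if }\sigma(L)\ne\sigma(Z+i).
\end{equation}

\emph{Step 2: the line $L_*$.}
Each $f_t$ is linear on the bases, so $\sigma$ agrees there with a linear function $q$. The derivative of $\delta(f_t)$ is $q(L_*)-\sigma(L_*)$. Suppose for contradiction that it is not zero. By Lemma \ref{lem:rigid} there is a point $o$ such that, for triples $X$, the value $q(X)$ depends only on whether $o\in X$. For $x\in L_*-o$ and $i\notin L_*+o$ we then have
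$$\sigma(L_*-x+i)=q(L_*)\ne\sigma(L_*),$$
and so $\kappa(L_*-x)+\lambda(L_*+i)=-\delta_{L_*}$ by \eqref{eqn:product}. As $x$ and $i$ vary independently, there are numbers $\kappa_*,\lambda_*$ with sum $-\delta_{L_*}$ such that
\begin{equation}\label{eqn:star}
\kappa(L_*-x)=\kappa_*\ \text{ for } x\in L_*-o,\qquad \lambda(L_*+i)=\lambda_*\ \text{ for } i\notin L_*+o.
\end{equation}
In particular, each $x\in L_*$ has a partner $y\in L_*-x$ with $\kappa(xy)=\kappa_*$.

\emph{Step 3: the other six lines.}
Call a line $L\ne L_*$ \emph{light} if $\kappa(Z)<\kappa_*$ for all pairs $Z\subset L$, and \emph{heavy} otherwise. Since $\delta_L>\delta_{L_*}$, inequality \eqref{eqn:product} gives
\begin{equation}\label{eqn:heavy}
\lambda(L+i)<\lambda_*\qquad\text{if $L$ is heavy and } i\notin L.
\end{equation}
The six lines correspond to the edges of the complete graph on the four points $i,j,k,l$ off $L_*$. Disjoint edges give lines that meet on $L_*$.

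Two disjoint edges $ij$ and $kl$ cannot both be light. Otherwise, let $x\in L_*$ be the common point of their lines and $y$ its partner. Then $\kappa(xi)$ and $\kappa(xk)$ are both less than $\kappa(xy)$, against \eqref{eqn:kappa}.

The edges $ij,ik,jk$ of a triangle cannot all be light either. Otherwise, let $x\in L_*$ lie on the line through $jk$, and let $y$ be its partner. The third line through $i$ is $ilx$, so \eqref{eqn:kappa} at the point $i$ gives $\kappa(ix)\le\max\{\kappa(ij),\kappa(ik)\}<\kappa_*$. Now $\kappa(xi)$ and $\kappa(xj)$ are both less than $\kappa(xy)$, again against \eqref{eqn:kappa}.

So the light edges lie in a star, and there is a triangle $i,j,k$ of heavy edges. Label it so that $i\ne o$, and let its lines be $xij$, $yjk$ and $zik$, where $L_*=xyz$. Use \eqref{eqn:lambda} first with $Z=xy$ and then with $Z=xi$. Together with \eqref{eqn:heavy}, this gives
\begin{align*}
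\lambda(xyik)&\le\max\{\lambda(xyij),\lambda(xyjk)\}<\lambda_*,\\
\lambda(xyzi)&\le\max\{\lambda(xyik),\lambda(xzik)\}<\lambda_*.
\end{align*}
But $\lambda(xyzi)=\lambda_*$ by \eqref{eqn:star}, a contradiction.
\end{proof}

\subsection{Moving one weight}
Weights in different leaves of an expression are regarded as independent variables. Weights of loops play no role and are ignored.

\begin{lemma}\label{lem:one.weight}
Fix an expression, one of its weights, and a number $K$ larger than all its weights. Let $v_s$ be the valuation obtained by changing that weight to $s\in[0,K]$, and let $E$ be its ground set. There is a gross substitutes valuation $g$ on $E+a+b$, independent of $s$, such that
$$v_s(S)=\max\{g(S+a),\,g(S+b)+s-K\}+c_s\qquad\text{for all } S\subseteq E,$$
where $c_s$ does not depend on $S$.
\end{lemma}
\begin{proof}
Choose $a,b$ that occur nowhere in the expression. If $g$ represents $v_s$ in this way, then $g*u$ represents $v_s*u$, and $\partial^Wg$ represents $\partial^Wv_s$. So we may assume that $v_s$ is the weighted rank of a matroid $M$, and that $s$ is the weight of a non-loop $e$.

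Rename $e$ as $b$ in $M$, and take the direct sum with the uniform matroid of rank one on $\{e,a\}$. Let $g$ be the weighted rank of this matroid, with weight $K$ on each of $a,b,e$ and the old weights $w$ elsewhere. Put
$$\tau(S)=\max\{w(I): I\subseteq S-e,\ I+e\text{ independent in }M\}\le v_s(S-e).$$
By the greedy algorithm,
$$g(S+a)=K+v_s(S-e),\qquad g(S+b)+s-K=K\cdot\one[e\in S]+s+\tau(S).$$
The larger of these is $K+v_s(S)$, whether or not $e\in S$.
\end{proof}

\begin{proposition}\label{prop:obstruction}
If $v$ is a gross substitutes valuation on $[6]$ with $v^{(3)}\in\F$, then $v$ is not matroid-based.
\end{proposition}
\begin{proof}
Suppose that $v$ is the value of an expression with weight vector $w^0\in\R^r_{\ge0}$. Let $v_w$ be the value of the same expression with weights $w\in\R^r_{\ge0}$. It is gross substitutes and depends continuously on $w$. By Lemma \ref{lem:open} there is a box $B$, which is a neighborhood of $w^0$ in $\R^r_{\ge0}$, such that $v_w^{(3)}\in\F$ for all $w\in B$.

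Consider a segment in $B$ parallel to a coordinate axis. By Lemma \ref{lem:one.weight}, along this segment $v_w^{(3)}$ is, up to additive constants, the family $f_t$ of Proposition \ref{prop:pencil} with $N=g^{(4)}$. So $\delta(v_w^{(3)})$ is constant on every such segment, and hence on $B$. On the other hand $v_{\theta w^0}=\theta v$ for all $\theta>0$. Taking $\theta\ne1$ close to $1$ gives $\theta\,\delta(v^{(3)})=\delta(v^{(3)})$. This is impossible, since $\delta(v^{(3)})>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fano}]
The function $v_6$ is nondecreasing. It has the form in Lemma \ref{lem:sparse}, with $\phi=(0,4,8,10,10,10,10)$, $\epsilon(12)=1$, and $\epsilon=2$ on the other special sets. So it is gross substitutes. Moreover $v_6^{(3)}(B)=10-2\cdot\one[0\in B]$ on the bases of $F_7$, the line $L_*$ has defect $1$, and the other lines have defect $2$. Thus $v_6^{(3)}\in\F$. Now apply Lemma \ref{lem:open} and Proposition \ref{prop:obstruction}.
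\end{proof}

Following \cite{HLSV}, a valuated matroid $f$ on $V$ is \emph{R-minor} if there are a weighted bipartite graph between $V\sqcup W$ and $U$, and a matroid $M$ on $U$, such that $f(X)$ is the largest weight of a matching from $X\cup W$ onto a basis of $M$.

\begin{corollary}\label{cor:rminor}
No member of $\F$ is R-minor.
\end{corollary}
\begin{proof}
Suppose that $f\in\F$ has such a representation. Add a large constant to all edge weights. For $y\in U$, let $u_y$ be the unit demand that gives each neighbor of $y$ its edge weight, and gives $y$ itself a much larger weight $K$. Merge all the $u_y$ with $K$ times the rank function of $M$, and endow by $U$. The result assigns to $T$ the largest weight of a matching from a subset of $T$ onto an independent set of $M$. Endowing further by $W$ gives a matroid-based valuation on $V$ that equals $f$ on triples, up to a constant. The proof of Proposition \ref{prop:obstruction} now applies, with $v_w^{(3)}$ and $g^{(4)}$ replaced by the restrictions of $v_w$ to triples and of $g$ to $4$-sets.
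\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Four operations}
Our constructions pass through functions that are neither monotone nor finite. We first justify this.

\begin{lemma}\label{lem:linear}
Let $v\in\MBV_m$ have fewer than $m$ items, and let $p$ be linear. If $v+p$ is a valuation, then $v+p\in\MBV_m$.
\end{lemma}
\begin{proof}
The marginal values of an item $j$ are affected only by $p_j$. So we can add one coordinate of $p$ at a time, and we may assume $p=p_je_j$. Rename $j$ in $v$ as a new item $j'$. Merge with the unit demand that has weight $C$ on $j'$ and $C+p_j$ on $j$, where $C$ is large. The value of the merge at $S+j'$ is
$$C+\max\{v(S-j),\,v(S)+p(S)\}=C+(v+p)(S).$$
Now endow by $j'$.
\end{proof}

\begin{definition}
A function $f:2^E\to\R\cup\{-\infty\}$ with $|E|<m$ is \emph{$m$-constructible} if for every $K$ there is a function $g:2^E\to\R$ such that $g=f$ on the domain of $f$, $g\le-K$ elsewhere, and $g$ differs from a member of $\MBV_m$ by an affine function.
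\end{definition}

This property is preserved by adding affine functions. By Lemma \ref{lem:linear}, an $m$-constructible valuation belongs to $\MBV_m$.

\begin{lemma}\label{lem:operations}
Let $f$ be $m$-constructible with ground set $E$. Let $i\ne j$ be items, let $J\subseteq E$, and let $c$ and $c_k$ be real numbers. Each of the following functions $f'$ is $m$-constructible.
\begin{enumerate}
\item[(a)] \emph{Bridge from $j$ to $i$:} $f'(S)=\max\{f(S),f(S-i+j)+c\}$ if $i\in S$ and $j\notin S$, and $f'(S)=f(S)$ otherwise.
\item[(b)] \emph{Projection:} $f'(S)=\max\{f(S)+c,f(S+j)\}$ for $S\subseteq E-j$.
\item[(c)] \emph{Sale:} $f'(S)=\max\{f(S),\ f(S-k)+c_k\ (k\in J\cap S)\}$.
\item[(d)] \emph{Purchase:} $f'(S)=\max\{f(S),\ f(S+k)-c_k\ (k\in J\setminus S)\}$. Here we require either $|J|=1$, or else $|J|=2$, $|E|+2\le m$ and $\GS_4\subseteq\MBV_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
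Each value of $f'$ is a maximum of values of $f$ shifted by fixed constants. So it is enough to treat finite $f$. Adding an affine function to $f$, and adjusting the constants accordingly, adds an affine function to $f'$. Hence we may assume $f\in\MBV_m$. By Lemma \ref{lem:linear} we may further add a large multiple of $|S|$. This leaves the constant in (a) unchanged and raises the constants in the other cases. Thus we may assume that all marginal values of $f$ exceed $c$ in (a), and that the constants in (b)--(d) are nonnegative. Let $C$ be large.

(a) Rename $j$ as $j'$ in $f$, and merge with the unit demand that has weights $C,C,C+c$ on $j',j,i$. Evaluate the merge at $S+j'$. The unit demand can use $j'$, or $j$ if $j\in S$, or $i$ if $i\in S$. These choices give
$$C+f(S-j),\qquad C+f(S),\qquad C+c+f(S-i+j).$$
If $i,j\in S$, the third is smaller than the second. So the value is $C+f'(S)$. Endow by $j'$.

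(b) Merge with the unit demand of weight $c$ on $\{j\}$, and endow by $j$.

(c) Merge with the unit demand on $J$ with weights $c_k$.

(d) Rename each $k\in J$ in $f$ as a new item $k'$, and let $J'$ be the set of new items. On $J\cup J'$ define
$$u(T)=\sum_{k\in J}c_k\cdot\one[T\cap\{k,k'\}\ne\emptyset]+(|J|-1)\,C\cdot\one[T\ne\emptyset].$$
If $|J|=1$ this is a unit demand. If $|J|=2$ it is a weighted form of a partition valuation from \cite{Tran}. It is a laminar concave function, hence gross substitutes \cite[\S6.3]{Mur}, and so it lies in $\MBV_m$ by hypothesis. Merge it with the renamed $f$ and evaluate at $S\cup J'$. For $k\in S\cap J$, the copy $k'$ can go to $f$ at no loss to $u$. Let $D\subseteq J\setminus S$ index the other copies that go to $f$. The total value is then
$$u(J')+f(S\cup D)-\sum_{k\in D}c_k-C\cdot\one[|D|=2].$$
The maximum over $D$ is $u(J')+f'(S)$. Endow by $J'$.
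\end{proof}

Now let $v$ be a gross substitutes valuation on $E$, with $n=|E|\ge4$. Write $v_{[r,s]}$ for the function that equals $v$ on sets $S$ with $r\le|S|\le s$ and equals $-\infty$ elsewhere. For distinct items put
$$d(k,l)=v(k)+v(l)-v(kl).$$
By \eqref{eqn:triple}, among the three values of $d$ on any three items, the minimum occurs at least twice. Let $d_0$ be the smallest value of $d$, and fix a pair $J_0$ that attains it. It follows that
\begin{equation}\label{eqn:partner}
\text{for every $k\in E$ there is $h\in J_0-k$ with $d(k,h)=d_0$.}
\end{equation}

\begin{lemma}\label{lem:layers}
For $s\ge2$, a purchase with $|J|=2$ turns $v_{[2,s]}$ into $v_{[1,s]}$, and a purchase with $|J|=1$ turns $v_{[1,s]}$ into $v_{[0,s]}$. For $r\le n-2$, a sale turns $v_{[r,n-2]}$ into $v_{[r,n-1]}$, and another sale turns this into $v_{[r,n]}$.
\end{lemma}
\begin{proof}
For the first purchase take $J=J_0$ and $c_h=v(h)-d_0$. If $k\in S$ and $h\in J_0\setminus S$, then submodularity gives
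$$v(S+h)-v(S)\le v(kh)-v(k)=v(h)-d(k,h)\le c_h.$$
So a purchase never gives more than $v(S)$ for nonempty $S$. By \eqref{eqn:partner} it gives exactly $v(S)$ on singletons. For the second purchase take any $J=\{h\}$ and $c_h=v(h)$, and use submodularity again.

This argument did not use monotonicity. So it also applies to the function $S\mapsto v(E\setminus S)-v(E)$, which is submodular and satisfies \eqref{eqn:triple}. Taking complements turns purchases into sales.
\end{proof}

\subsection{The case $n=4$}

\begin{proposition}\label{prop:four}
Every gross substitutes valuation $v$ on four items lies in $\MBV_5$, and has an expression whose leaves are unit demands.
\end{proposition}
\begin{proof}
We first construct $v_{[1,2]}$. After subtracting a linear function, it equals $0$ on singletons and $-d$ on pairs. For $J_0\subseteq A\subseteq E$, let $f_A$ agree with this function on subsets of $A$ and be $-\infty$ elsewhere. The functions
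$$K\big(\one[S\cap J_0\ne\emptyset]-1-|S\setminus J_0|\big)+d_0(1-|S|),\qquad K\to\infty,$$
are unit demands up to affine terms. They show that $f_{J_0}$ is $5$-constructible.

Let $k\notin A$. Choose $l\in A$ to maximize $d(k,l)$, and choose $h\in J_0-l$ with $d(l,h)=d_0$. Apply to $f_A$ the bridge from $l$ to $k$ with constant $0$, and then the bridge from $h$ to $k$ with constant $d_0-d(k,l)\le0$. The result has value $0$ at $\{k\}$. With the convention $d(x,x)=\infty$, its value at $kx$ for $x\in A$ is the negative of
$$\min\{d(l,x),\ d(k,l)+d(h,x)-d_0\}=\min\{d(l,x),\,d(k,l)\}=d(k,x).$$
The first equality holds because $d(l,x)=d_0$ or $d(h,x)=d_0$. The second holds because $d(k,x)\le d(k,l)$ and the minimum on $k,l,x$ occurs twice. So the result is $f_{A+k}$. By induction, $v_{[1,2]}$ is $5$-constructible.

By Lemma \ref{lem:layers}, two sales and one purchase with $|J|=1$ turn $v_{[1,2]}$ into $v$. So $v\in\MBV_5$. The steps of Lemmas \ref{lem:linear} and \ref{lem:operations} that we used introduce only unit demands as leaves.
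\end{proof}

\subsection{The case $n=5$: seven items suffice}
By Lemma \ref{lem:layers}, it remains to construct $v^{(3)}$, which has rank three and six elements. A similar reduction to this case is used in \cite{BEZ} to realize valuated flag matroids on five elements. The column operation below is modeled on the bridge decompositions of positroid cells \cite{ABC}.

\begin{lemma}\label{lem:six}
Every finite valuated matroid $f$ of rank three on six elements arises by a sequence of bridges from a linear function on the bases of a matroid.
\end{lemma}
\begin{proof}
Speyer and Sturmfels showed that every such $f$ lies in the tropical Grassmannian; see \cite[\S5]{SS} and \cite[\S2]{HJJS}. By \cite[Theorem 3.2.3]{MS}, this means that $f(X)=\log|\det A_X|$ for some $3\times6$ matrix $A$ over a field with a non-Archimedean absolute value. We prove the lemma for all functions of this form with $A$ of rank three, allowing vanishing minors. We use induction on the number of bases of the matroid $M$ of $A$.

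Let $a_i$ be the columns of $A$. For distinct $i,j$ and a pair $Z$ that avoids both, write $[Z,i]=\det(A_Z,a_i)$. Call $(i,j)$ \emph{reducing} if $[Z,j]\ne0$ for some such $Z$, and $[Z,i]\ne0$ whenever $[Z,j]\ne0$. In that case let $\theta$ be a ratio $[Z,i]/[Z,j]$ of least absolute value, and replace $a_i$ by $a_i-\theta a_j$. The only minors that change are the $[Z,i]$, which become $[Z,i]'=[Z,i]-\theta[Z,j]$. Since $|\theta[Z,j]|\le|[Z,i]|$ for all $Z$, the ultrametric inequality gives
$$|[Z,i]|=\max\{|[Z,i]'|,\ |\theta|\cdot|[Z,j]|\}.$$
So $f$ is a bridge, with constant $\log|\theta|$, of the function defined by the new matrix. No basis was gained and at least one was lost, so induction applies.

Suppose that no pair is reducing. If $M$ has only one basis, we are done. Otherwise some element $i$ is neither a loop nor a coloop. Parallel non-loops would form a reducing pair, so $M$ is simple once its loops are ignored. Call a line \emph{long} if it has at least three points. If $i$ lies on at most one long line, choose a non-loop $j\ne i$, on that line if it exists. Then $(i,j)$ is reducing. Indeed, $j$ lies in a basis that avoids $i$, and an independent pair $Z$ that spans $i$ spans a long line through $i$, which contains $j$. Hence $i$ lies on two long lines $L_1$ and $L_2$. The same holds for every point of a long line.

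The second long line through $x\in L_1-i$ meets each of $L_1,L_2$ at most once, so it has a point $y$ outside $L_1\cup L_2$. As there are six elements, $|L_1|=|L_2|=3$, the point $y$ is unique, and this line consists of $x$, $y$ and a point of $L_2-i$. The two choices of $x$ give two lines through $y$. The four lines found so far cover all pairs except three disjoint ones, so there are no other long lines. Thus $M\cong M(K_4)$, and $f$ is linear on its bases by Lemma \ref{lem:rigid}.
\end{proof}

\begin{proposition}\label{prop:five}
Every gross substitutes valuation $v$ on five items lies in $\MBV_7$.
\end{proposition}
\begin{proof}
Let $M$ be a matroid of rank three on six elements, with rank function $\rho$. For $K>0$, the function $K(2\rho(S)-|S|-3)$ is $0$ on bases and at most $-K$ elsewhere. So linear functions on the bases of $M$ are $7$-constructible. By Lemmas \ref{lem:six} and \ref{lem:operations}(a), so is $v^{(3)}$, where we treat $0$ as a sixth item. Projecting out $0$ gives $v_{[2,3]}$. Lemma \ref{lem:layers} turns this into $v$. The purchase with $|J|=2$ is allowed by Proposition \ref{prop:four}.
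\end{proof}

\subsection{The case $n=5$: six items do not suffice}\label{subsec:lower}
Let $E=[5]$, and let
$$Q=\{B-0: B\text{ is a basis of } M(K_4)\}.$$
So $Q$ consists of the pairs in $E$ other than $12,34$ and the triples other than $135,245$.

\begin{definition}
Let $\K$ be the class of gross substitutes valuations $v$ on five items with the following property. For some labeling of the items by $E$, there are a function $\tv$, which differs from $v$ by an affine function, and a number $\gamma>0$ such that
\begin{enumerate}
\item[(i)] $\tv\le0$, with equality exactly on $Q$;
\item[(ii)] $\tv(l)=-\gamma$ for all $l\in E$, and $\tv(\emptyset)<-2\gamma$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:five}
In Lemma \ref{lem:sparse} take $n=5$, $\phi=(0,3,5,6,6,6)$, and $\epsilon=1$ on the special sets. This gives a gross substitutes valuation $v_5$. It lies in $\K$, with $\tv(S)=v_5(S)-|S|-3$ and $\gamma=1$.
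\end{example}

We show that the demand set $Q$ is always inherited from a single factor of a merge. Tran \cite{Tran} used indecomposable demand sets in this way for merges alone. We must also allow an endowment by one further item $z$. In the next two lemmas, which are proved in the appendix, we assume that
$$v=\partial^{z}(u_1*\dots*u_k)\in\K,$$
where the $u_j$ are gross substitutes valuations with ground sets contained in $E+z$. For $P\subseteq\Z^{E+z}$ and $\eta\in\{0,1\}$, let $P^\eta=\{x\in\Z^E:x+\eta e_z\in P\}$. Sums of sets of vectors are Minkowski sums.

\begin{lemma}\label{lem:prices}
There are prices $p\in\R^{E+z}$, with $p_z\ge0$ and $p_l>0$ for $l\in E$, that have the following property. Put $\tu_j=u_j-p-\max(u_j-p)$, and let $P_j$ be the zero set of $\tu_j$. Then
$$\tv(S)=(\tu_1*\dots*\tu_k)(S+z)\quad\text{for all } S\subseteq E,\qquad Q=(P_1+\dots+P_k)^1.$$
\end{lemma}

For an index $j$, put $P=P_j$ and $R=\sum_{l\ne j}P_l$. Then $Q$ is the union of the two \emph{pieces} $P^1+R^0$ and $P^0+R^1$.

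\begin{lemma}\label{lem:factor}
The index $j$ can be chosen so that one of the following holds.
\begin{enumerate}
\item[(A)] Every nonempty piece $P^\eta+R^{1-\eta}$ has $R^{1-\eta}=\{\mathbf 0\}$.
\item[(B)] Both pieces are nonempty, $R^1=\{\mathbf 0\}$, and $R^0=\{e_i\}$ for some $i\in E$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:lower}
No member of $\K$ lies in $\MBV_6$.
\end{proposition}
\begin{proof}
Suppose otherwise. Among all expressions on six items with value in $\K$, take a shortest one. Call its value $v$, and call the item outside the ground set $z$. Expanding the outermost merges, we can write $v=\partial^z(u_1*\dots*u_k)$, where each $u_j$ is either a weighted rank or a proper subexpression that ends with an endowment. (If the expression for $v$ does not end with an endowment, add the zero valuation on $\{z\}$ as a factor.) A factor of the second kind has at most five items, and it is not in $\K$ by minimality.

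Choose $j$ as in Lemma \ref{lem:factor}. Write $u=u_j$, and let $g$ be the merge of the $\tu_l$ with $l\ne j$. We give $\tu$ and $g$ the value $-\infty$ on sets not contained in their ground sets. Then $\tv(S)=(\tu*g)(S+z)$. Both $\tu$ and $g$ are nonpositive, and $g(T)=0$ if and only if $T\in R$.

\emph{Case 1: $u$ is of the second kind.} We obtain a contradiction by showing that $u\in\K$.

Under (A), every item of $E$ occurs in a member of $P$. So $u$ has ground set $E$, $P=Q$, and $g(z)=0$. Then $\tu(\emptyset)=\tv(\emptyset)<-2\gamma$. From
$$-\gamma=\tv(l)=\max\{\tu(l),\ \tu(\emptyset)+g(lz)\}$$
we get $\tu(l)=-\gamma$ for all $l\in E$. So $u\in\K$.

Under (B), every item of $E-i+z$ occurs in a member of $P$. So this is the ground set of $u$, and $P$ is $Q$ with $i$ renamed as $z$. We have $g(z)=g(i)=0$, and $g(l)<0$ for $l\in E-i$. Hence, for $l\in E-i$,
\begin{align*}
-2\gamma>\tv(\emptyset)&=\max\{\tu(\emptyset),\ \tu(z)+g(\emptyset)\},\\
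-\gamma=\tv(i)&=\max\{\tu(z),\ \tu(\emptyset)+g(iz)\},\\
-\gamma=\tv(l)&=\max\{\tu(l),\ \tu(z)+g(l),\ \tu(lz)+g(\emptyset),\ \tu(\emptyset)+g(lz)\}.
\end{align*}
The first line gives $\tu(\emptyset)<-2\gamma$. The second then gives $\tu(z)=-\gamma$, and the first in turn gives $g(\emptyset)<-\gamma$. So the last three terms of the third line are less than $-\gamma$, and $\tu(l)=-\gamma$. Again $u\in\K$.

\emph{Case 2: $u$ is the weighted rank of a matroid $M$, with weights $w$.} Put $c=w-p$. Call an independent set of $M$ \emph{optimal} if it maximizes $c$. We have
\begin{equation}\label{eqn:wr}
u(T)-p(T)=\max\{c(I)-p(T\setminus I): I\subseteq T\text{ independent}\}.
\end{equation}
By the signs of the prices, each $T\in P$ contains an optimal set $I$ with $T\setminus I\subseteq\{z\}$.

Let $l\in E$, with $l\ne i$ under (B). We claim that $c_l>0$. Some pair in $Q$ contains $l$, and in its piece the item $l$ comes from $P$. If $c_l\le0$, then $P$ is closed under deleting $l$. So $Q$ would contain a singleton, which is false.

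Under (B), take a pair in $Q$ that contains $i$ and a triple $S\in Q$ that avoids $i$. The pair comes from a member of $P$ of size two, so there is an optimal set of size at most two. The triple $S$ lies in $P$ and is therefore independent. Augmenting the optimal set by an element of $S$ increases $c$, a contradiction.

Under (A), each $S\in Q$ equals $I_S-z$ for an optimal set $I_S$. In particular the triples in $Q$ are independent. No optimal set can be augmented by an element of $E$. So no pair $S\in Q$ is optimal. Hence for pairs $I_S=S+z$, and $S$ lies in the piece $P^1+R^0$. This gives $R^0=\{\mathbf 0\}$, that is, $g(\emptyset)=0$. For triples $S\in Q$ we have $I_S=S$, since an independent set $S+z$ of size four would allow us to augment the optimal set of a pair.

Thus all bases of $M(K_4)$, with $z$ in the role of $0$, are optimal. By the uniqueness in Lemma \ref{lem:rigid}, all entries of $c$ equal one number $\bar c>0$. By \eqref{eqn:wr}, $\tu(T)\le(|T|-3)\bar c$ for all $T$, and $\tu(z)=-2\bar c$. The first fact gives $-\gamma=\tv(l)\le-\bar c$. The second gives
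$$\tv(\emptyset)\ge\tu(z)+g(\emptyset)=-2\bar c\ge-2\gamma,$$
which contradicts $v\in\K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The classes $\MBV_m$ increase with $m$, so it suffices to compute $m(n)$. The main theorem of \cite{Tran} gives $m(n)=n$ for $n\le3$ and $m(4)\ge5$. Proposition \ref{prop:four} then gives $m(4)=5$, and Proposition \ref{prop:five} gives $m(5)\le7$. Example \ref{ex:five} and Proposition \ref{prop:lower} give $m(5)\ge7$. For $n\ge6$ we have $v_6\in\GS_n$, so $m(n)=\infty$ by Theorem \ref{thm:fano}.
\end{proof}

\section{Proof of Theorem \ref{thm:eav}}\label{sec:eav}

An endowed assignment valuation has the form $\partial^W(u_1*\dots*u_k)$ with unit demands $u_j$. Every expression whose leaves are unit demands can be brought into this form: give the endowed items distinct new names and postpone all endowments. For $n\le3$, every gross substitutes valuation is a merge of unit demands \cite{Tran}. The case $n=4$ follows from Proposition \ref{prop:four}.

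It remains to show that the valuation $v_5$ of Example \ref{ex:five} does not have this form. We adapt the alternating path argument of \cite{Bru,OPL}, letting a dummy item play the sixth element of $M(K_4)$. Suppose that $v_5=\partial^W(u_1*\dots*u_k)$. By adding agents with zero valuation we may assume $k\ge|W|+3$. Introduce the dummy item $0$ and a set $D$ of $k-|W|-3$ further dummies. Each agent gives weight zero to the items outside her ground set. Up to a constant, $v_5^{(3)}(X)$ is then the largest weight of a perfect matching between $X\cup W\cup D$ and the $k$ agents.

Take optimal matchings for the complementary bases $B=014$ and $B'=235$ of $M(K_4)$. Their symmetric difference contains three disjoint paths from $B$ to $B'$, which define a bijection $\pi:B\to B'$. Switching along the path that starts at $x$ gives
$$v_5^{(3)}(B-x+\pi(x))+v_5^{(3)}(B'+x-\pi(x))\ge v_5^{(3)}(B)+v_5^{(3)}(B').$$
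After subtracting an affine function, $v_5^{(3)}$ is maximized exactly on the bases of $M(K_4)$. So both sets on the left are bases. For $x=1$, the lines $034$ and $135$ force $\pi(1)=5$. For $x=4$, the lines $012$ and $245$ force $\pi(4)=5$. This is a contradiction.

The same argument applies to any valuation on more items whose restriction to $[5]$ is $v_5$, for instance $S\mapsto v_5(S\cap[5])$. \qed

\section{Summary and Open Questions}\label{sec:summary}

Merging unit demands produces every gross substitutes valuation on up to three items \cite{Tran}. We have shown that allowing endowments extends this range to four items, that allowing all matroids extends it to five, and that neither range can be enlarged. One auxiliary item is necessary and sufficient for four items, and two are necessary and sufficient for five. On six items, the matroid-based valuations are not even dense among the gross substitutes valuations.

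Three questions remain. First, which gross substitutes valuations on six items are matroid-based? We do not know whether every obstruction comes from the Fano matroid or its dual. Second, is there a number $k$ such that weighted matroid ranks, together with all gross substitutes valuations on at most $k$ items, generate every gross substitutes valuation? Theorem \ref{thm:main} shows that $k\le5$ fails. To rule out every $k$ by our method, one would need a version of Proposition \ref{prop:pencil} with many extra elements in place of $a$ and $b$. Third, is every gross substitutes valuation within a constant factor of a matroid-based one? By Theorem \ref{thm:fano}, such a factor cannot be taken arbitrarily close to $1$.

\appendix

\section{Proofs of the lemmas in Section \ref{subsec:lower}}

Throughout we use the extra coordinate $x_0=3-x(E)$ for $x\in\R^E$. It identifies $Q$ with the set of the $16$ bases of $M(K_4)$.

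\subsection{Proof of Lemma \ref{lem:prices}}
On $E$, let $p$ be the linear part of the affine function $v-\tv$. For $l\in E$ there is a triple $S\in Q$ that avoids $l$, and $S+l\notin Q$. Hence $p_l>v(S+l)-v(S)\ge0$.

Let $U$ be the convolution of $u_1,\dots,u_k$ over $\Z^{E+z}$. On vectors with entries in $\{0,1\}$ it agrees with their merge. By (F1), the function
$$\psi(t)=\max_{x\in\Z^E}\big(U(x+te_z)-\langle p,x\rangle\big)$$
is concave on an interval of integers that contains $0$ and $1$. Put $p_z=\psi(1)-\psi(0)$. This is nonnegative because the $u_j$ are nondecreasing. By concavity, $t=1$ maximizes $\psi(t)-p_zt$.

The convolution $\tilde U$ of the $\tu_j$ has maximum $0$, and its zero set is $P_1+\dots+P_k$. By the choice of $p_z$, the $M^\natural$-concave function $h(x)=\tilde U(x+e_z)$ on $\Z^E$ also has maximum $0$. Its zero set is $Q'=(P_1+\dots+P_k)^1$. On $\{0,1\}^E$, the function $h$ differs from $\tv$ by a constant.

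For a three-point line $L$ of $M(K_4)$, let $x^L$ be the average of the nine bases that meet $L$ in two points. Its coordinates are $2/3$ on $L$ and $1/3$ elsewhere, so it is interior to the cube $[0,1]^E$. By (F3), the maximizers over this cube of the concave closure of $h$ form the set $\conv Q$, which contains $x^L$. So $x^L$ is a local maximizer, and hence a global one. It follows that $h=\tv$ on $\{0,1\}^E$, and that
$$\conv Q'\cap[0,1]^E=\conv Q.$$

It remains to show that $Q'$ lies in the cube. Put $H(A)=\max_{x\in Q'}x(A)$ for $A\subseteq E+0$. We have $H(L)=2$ for each three-point line $L$. Indeed, if $y\in Q'$ had $y(L)>2$, then a small step from $x^L$ towards $y$ would give a point $x\in\conv Q$ with $x(L)>2$. Each $l\in E$ is the intersection of two such lines $L,L'$, and $L\cup L'$ contains a basis. By (F2),
$$H(\{l\})\le H(L)+H(L')-H(L\cup L')\le1.$$
The vectors in $Q'$ are nonnegative on $E$. So $Q'\subseteq\{0,1\}^E$, and $Q'=Q$. \qed

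\subsection{Proof of Lemma \ref{lem:factor}}
For $I\subseteq[k]$, let
$$Q_I=\bigcup_{j\in I}\Big(P_j^1+\sum_{l\ne j}P_l^0\Big)\subseteq Q.$$
This is the part of $Q$ that can be reached by giving $z$ to a factor in $I$. On each $P_j$ consider the linear function $\one[j\in I]\cdot x_z$. Convolve these functions and fix $x_z=1$. By (F1), (F2) and Lemma \ref{lem:prices}, the result is $M^\natural$-concave with domain $Q$. So it is a valuated matroid on the bases of $M(K_4)$. It equals $1$ on $Q_I$ and $0$ on $Q\setminus Q_I$. By Lemma \ref{lem:rigid}, a nonempty $Q_I$ consists of all $16$ bases, or of the $8$ bases that contain some point $o$, or of the $8$ bases that avoid it.

Such a set is not a sum $A+B$ in which both $A$ and $B$ have more than one point. To see this, add the coordinate $0$ to $A$ and $B$ as well, so that each has constant coordinate sum. Since $A+B\subseteq\{0,1\}^{E+0}$, no coordinate varies on both $A$ and $B$. If $V$ is the set of coordinates that vary on $A$, then $x(V)$ is constant on $A+B$. So $V$ would be a nontrivial separator of $M(K_4)$, $M(K_4)/o$ or $M(K_4)\backslash o$. But these three matroids are connected.

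Some $Q_{\{l\}}$ is nonempty. By the last paragraph, all but one of its summands are single points. The remaining summand, say $P_j^\varepsilon$, has at least $8$ points. We take this index $j$.

Suppose that $P^{1-\varepsilon}$ is nonempty. By the exchange property in the coordinate $z$, every point of $P$ with $x_z=\varepsilon$ differs from some point of $P$ with $x_z=1-\varepsilon$ by an exchange between $z$ and one of the six coordinates in $E+0$. Since $8>6$, the set $P^{1-\varepsilon}$ has more than one point. So in every nonempty piece $P^\eta+R^{1-\eta}$, the set $P^\eta$ has more than one point. The pieces are $Q_{\{j\}}$ and $Q_{[k]-j}$. Hence in every nonempty piece, $R^{1-\eta}$ is a single point.

All vectors involved are nonnegative on $E$, and no item belongs to every member of $Q$. If only one piece is nonempty, its single point is therefore $\mathbf 0$, and (A) holds. Otherwise write $R^0=\{y\}$ and $R^1=\{y'\}$. The set $R$ is $M^\natural$-convex. The exchange property for $y'+e_z$ and $y$ in the coordinate $z$ shows that $y=y'$ or $y=y'+e_i$ for some $i\in E$. Every member of $Q$ is then at least $y'$, so $y'=\mathbf 0$. The two possibilities for $y$ give (A) and (B). \qed

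\begin{thebibliography}{HLSV24}

\bibitem[ABC+16]{ABC} N. Arkani-Hamed, J. Bourjaily, F. Cachazo, A. Goncharov, A. Postnikov and J. Trnka. \emph{Grassmannian Geometry of Scattering Amplitudes}. Cambridge University Press, 2016.

\bibitem[ARVY24]{ARVY} A. Al Ahmadieh, F. Rinc\'on, C. Vinzant and J. Yu. Tropicalizing principal minors of positive definite matrices. arXiv:2410.11220.

\bibitem[BEZ21]{BEZ} M. Brandt, C. Eur and L. Zhang. Tropical flag varieties. \emph{Advances in Mathematics}, 384, 2021.

\bibitem[BPL20]{BPL} E. Balkanski and R. Paes Leme. On the construction of substitutes. \emph{Mathematics of Operations Research}, 45, 2020.

\bibitem[Bru71]{Bru} R. A. Brualdi. Induced matroids. \emph{Proceedings of the American Mathematical Society}, 29, 1971.

\bibitem[DW92]{DW} A. W. M. Dress and W. Wenzel. Valuated matroids. \emph{Advances in Mathematics}, 93:214--250, 1992.

\bibitem[FY03]{FY} S. Fujishige and Z. Yang. A note on Kelso and Crawford's gross substitutes condition. \emph{Mathematics of Operations Research}, 28:463--469, 2003.

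\bibitem[Haj08]{Haj} B. Hajek. Substitute valuations: generation and structure. \emph{Performance Evaluation}, 65, 2008.

\bibitem[HJJS09]{HJJS} S. Herrmann, A. Jensen, M. Joswig and B. Sturmfels. How to draw tropical planes. \emph{Electronic Journal of Combinatorics}, 16(2), 2009.

\bibitem[HLSV24]{HLSV} E. Husi\'c, G. Loho, B. Smith and L. A. V\'egh. On complete classes of valuated matroids. \emph{TheoretiCS}, 3, Article 24, 2024. Extended abstract in SODA 2022.

\bibitem[HM05]{HM} J. W. Hatfield and P. R. Milgrom. Matching with contracts. \emph{American Economic Review}, 95:913--935, 2005.

\bibitem[KC82]{KC} A. S. Kelso and V. P. Crawford. Job matching, coalition formation, and gross substitutes. \emph{Econometrica}, 50:1483--1504, 1982.

\bibitem[MS15]{MS} D. Maclagan and B. Sturmfels. \emph{Introduction to Tropical Geometry}. American Mathematical Society, 2015.

\bibitem[Mur03]{Mur} K. Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.

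\bibitem[OPL15]{OPL} M. Ostrovsky and R. Paes Leme. Gross substitutes and endowed assignment valuations. \emph{Theoretical Economics}, 10:853--865, 2015.

\bibitem[Oxl11]{Oxl} J. Oxley. \emph{Matroid Theory}. Second edition, Oxford University Press, 2011.

\bibitem[RGP02]{RGP} H. Reijnierse, A. van Gellekom and J. A. M. Potters. Verifying gross substitutability. \emph{Economic Theory}, 20:767--776, 2002.

\bibitem[SS04]{SS} D. Speyer and B. Sturmfels. The tropical Grassmannian. \emph{Advances in Geometry}, 4:389--411, 2004.

\bibitem[Tra19]{Tran} N. M. Tran. The finite matroid-based valuation conjecture is false. arXiv:1905.02287.

\end{thebibliography}

\end{document}
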